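\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\G}{\Gamma}
\newcommand{\Es}{E^*}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\Span}{{\rm Span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{ON A THEOREM OF MACLEAN AND MIKLAVI\v{C}:
A SHORT PROOF, AND A COUNTEREXAMPLE IN DIAMETER FOUR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a bipartite distance-regular graph with diameter $D\ge4$ and
valency $k\ge3$. MacLean and Miklavi\v{c} gave a combinatorial condition for
every Terwilliger algebra of $\G$ to have exactly two isomorphism classes of
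irreducible modules with endpoint $2$, both thin. We give a short,
self-contained proof of their theorem for $D\ge5$. Both implications follow
from one monotonicity lemma, which is obtained from two inner products. For
$D=4$ the same proof shows that the condition is necessary. It is not
sufficient, so the theorem as stated is false in this case: the incidence graph
of the van Lint--Schrijver partial geometry satisfies the condition and has
three such classes. We supply the additional condition needed when $D=4$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of MacLean and
Miklavi\v{c} \cite{MM}, and to correct that theorem in diameter $4$.
Definitions are collected in Section \ref{sec:prelim}.

Let $\G$ be a bipartite distance-regular graph with diameter $D\ge4$ and valency
$k\ge3$, and let $T(x)$ be its Terwilliger algebra at a vertex $x$. For each of
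the endpoints $0$ and $1$, the irreducible $T(x)$-modules are thin and form a
single isomorphism class \cite{Cu1}. Curtin \cite{Cu4} showed that the
corresponding statement for endpoint $2$ characterizes the almost
$2$-homogeneous graphs. MacLean and Miklavi\v{c} took up the case of two
classes. Put
$$\Delta_2=(k-2)(c_3-1)-(c_2-1)p^2_{22}.$$
Their main theorem \cite[Theorem 9.6]{MM} asserts the equivalence of the
following conditions.
\begin{itemize}
\item[(i)] $\Delta_2>0$, and for each $i$ $(2\le i\le D-2)$ there are
$\alpha_i,\beta_i\in\CC$ such that
$$\alpha_i+\beta_i\,|\G(x)\cap\G(y)\cap\G_{i-1}(z)|
  =|\G_{i-1}(x)\cap\G_{i-1}(y)\cap\G(z)|$$
whenever $\partial(x,y)=2$ and $\partial(x,z)=\partial(y,z)=i$.
\item[(ii)] At every vertex $x$, the irreducible $T(x)$-modules with endpoint
$2$ are thin and form exactly two isomorphism classes.
\end{itemize}

We prove that (ii) implies (i) for all $D\ge4$. We also prove for all $D\ge4$
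that (i) makes the modules with endpoint $2$ thin, with at least two classes,
and that there are exactly two classes if $D\ge5$. The only remaining
assertion, that (i) allows at most two classes when $D=4$, is false. In
\cite{MM} this bound is quoted from work of MacLean \cite{Mac} on a relation
with $i=3$, but for $D=4$ condition (i) involves only $i=2$. Section
\ref{sec:four} gives a counterexample and a corrected statement.

The proof in \cite{MM}, which is the only one we know, treats two degenerate
cases by separate arguments. Besides \cite{Mac}, it relies on Curtin's structure
theory \cite{Cu1,Cu2,Cu3} and on eigenvalue bounds, sign patterns of polynomials
and a Christoffel--Darboux formula of MacLean and Terwilliger \cite{MT,MT2}.
Here both degenerate cases are settled by Lemma \ref{lem:mono}, the bound on the
number of classes is one quadratic equation, and nothing is assumed beyond the
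standard facts in Section \ref{sec:prelim}. In particular, we need no formulas
for $\alpha_i,\beta_i$ in order to see that they can be chosen independently of
$x$.

Several ingredients are known and are reproved here. Lemma \ref{lem:hom}
expresses the $1$-homogeneous property of Nomura \cite{No}. The vectors
$u_i^\pm$, the scalars $\vp_i$, the description of $U$, and the criteria for
thinness and isomorphism in Section \ref{sec:thin} go back to Curtin
\cite{Cu1,Cu2}, and Lemma \ref{lem:delta} is also his \cite{Cu0,Cu3}. The
matrices $S_i$ and their action on $U$ come from \cite{MT}, whose
Christoffel--Darboux formula is the closest relative of Lemma \ref{lem:mono}.
Reading (i) as a linear relation in $\Es_iT\Es_2$ is the idea of \cite{MM}. For
later work on these graphs see \cite{MMP,MP}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation; our general references are \cite{BCN,Ter}.

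Let $\G$ be a finite connected graph with vertex set $X$, distance function
$\partial$ and diameter $D$. Write $\G_i(x)=\{y\mid\partial(x,y)=i\}$ and
$\G(x)=\G_1(x)$. The graph is {\em distance-regular} if
$p^h_{ij}=|\G_i(x)\cap\G_j(y)|$ depends only on $i$, $j$ and $h=\partial(x,y)$.
In that case put $c_i=p^i_{1,i-1}$, $b_i=p^i_{1,i+1}$ and $k=b_0$. If one of
$h,i,j\in\{0,\ldots,D\}$ is the sum of the other two, then $p^h_{ij}>0$. If $\G$
is bipartite, then $b_i+c_i=k$.

Give $V=\CC^X$ the inner product $\la u,v\ra=u^t\overline v$, and let $\hat y$ be
the standard basis vector of $y\in X$. Let $A_i$ be the $01$-matrix of the
relation $\partial=i$, let $A=A_1$, and let $J$ be the all-ones matrix. The
matrices $A_0,\ldots,A_D$ span the algebra $M$ of polynomials in $A$. For
$x\in X$, let $\Es_i=\Es_i(x)$ be the diagonal projection onto the coordinates
in $\G_i(x)$. Thus $A_i=\Es_i=0$ unless $0\le i\le D$.

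The {\em Terwilliger algebra} $T=T(x)$ is generated by $A,\Es_0,\ldots,\Es_D$. A
{\em $T$-module} is a $T$-invariant subspace of $V$. As $T$ is closed under
conjugate transposition, every $T$-module is a direct sum of irreducible ones.
An irreducible module $W$ is {\em thin} if $\dim\Es_iW\le1$ for all $i$, and its
{\em endpoint} is the least $i$ with $\Es_iW\ne0$. The raising and lowering
matrices are $R=\sum_i\Es_{i+1}A\Es_i$ and $L=R^t$.

\begin{notation}
\label{not}
Let $\G$ be a bipartite distance-regular graph with $D\ge4$ and $k\ge3$, and fix
$x\in X$. Put $U=\{u\in\Es_2V\mid Lu=0\}$. Then $\Es_2V$ is the orthogonal direct
sum of $R\Es_1V$ and $U$. Also $JU=0$, because $JL\Es_2=c_2J\Es_2$. Define
\begin{align*}
P_i&=\Es_iA_{i-2}\Es_2, & N_i&=\Es_iA_{i+2}\Es_2,\\
J_i&=\Es_iJ\Es_2, & F_i&=\Es_iA_{i-1}\Es_1A\Es_2 .
\end{align*}
For $y\in\G_2(x)$ and $z\in\G_i(x)\cap\G_i(y)$ we abbreviate
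$$f=|\G(x)\cap\G(y)\cap\G_{i-1}(z)|,\qquad
  g=|\G_{i-1}(x)\cap\G_{i-1}(y)\cap\G(z)|.$$
\end{notation}

\begin{lemma}
\label{lem:table}
With reference to Notation \ref{not}, let $2\le i\le D-2$. Then
$RP_{i-1}=c_{i-2}P_i$. For $z\in\G_i(x)$ and $y\in\G_2(x)$, the $(z,y)$-entries
of the matrices below are as shown, and all their other entries are $0$.
$$
\begin{array}{c|ccccc}
\partial(y,z) & P_i & N_i & J_i & F_i & RN_{i-1}\\ \hline
i-2 & 1 & 0 & 1 & c_2 & 0\\
i   & 0 & 0 & 1 & f   & c_i-g\\
i+2 & 0 & 1 & 1 & 0   & c_i
\end{array}
$$
\end{lemma}

\begin{proof}
The entry of $F_i$ counts the vertices of $\G(x)\cap\G(y)$ at distance $i-1$ from
$z$. The entries of $RN_{i-1}$ and $RP_{i-1}$ count those of the $c_i$ vertices
in $\G(z)\cap\G_{i-1}(x)$ that are at distance $i+1$ and $i-3$ from $y$,
respectively. All the values now follow from the triangle inequality and the
fact that $\G$ is bipartite.
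\end{proof}

\section{Local eigenvalues}

In this section we describe the space $U$ and the eigenvalues of $N_2$ on it.

\begin{lemma}
\label{lem:hom}
With reference to Notation \ref{not}, let $Y(x)$ be the value of a fixed
noncommutative polynomial at $A,\Es_0(x),\ldots,\Es_D(x)$. For $w\in\G(x)$ and
$z\in X$, the entry $Y(x)_{zw}$ depends only on the pair
$(\partial(x,z),\partial(w,z))$, and not otherwise on $x,w,z$.
\end{lemma}

\begin{proof}
Call this pair the type of $z$. It has the form $(j,j+1)$ or $(j+1,j)$. A vertex
of type $(j,j+1)$ has $c_j$ neighbours of type $(j-1,j)$ and $b_{j+1}$ of type
$(j+1,j+2)$, and its other neighbours have type $(j+1,j)$. The same holds with
the two coordinates exchanged. So the property that the $z$-coordinate of a
vector depends only on the type of $z$ is preserved by $A$, and clearly by each
$\Es_j(x)$. Since $\hat w$ has this property, so does $Y(x)\hat w$.
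\end{proof}

In particular, for $i\ge1$,
\begin{equation}
\label{eq:span}
\Es_iT\Es_1=\Span\{\Es_iA_{i-1}\Es_1,\ \Es_iJ\Es_1\}.
\end{equation}

\begin{lemma}
\label{lem:U}
With reference to Notation \ref{not}, $U$ is the sum of the spaces $\Es_2W$,
where $W$ runs over the irreducible $T$-modules with endpoint $2$.
\end{lemma}

\begin{proof}
For such a module $L\Es_2W\subseteq\Es_1W=0$, so $\Es_2W\subseteq U$. Conversely,
transposing \eqref{eq:span} for $i=2$ shows that $\Es_1T\Es_2$ is spanned by
$\Es_1L$ and $\Es_1J\Es_2$, both of which vanish on $U$. Hence the module $W'$
generated by $U$ satisfies $\Es_1W'=0$. Then $\hat x\notin W'$, since
$\Es_1A\hat x\ne0$, and so $\Es_0W'=0$ too. Now write $W'$ as a sum of
irreducible modules and apply $\Es_2$.
\end{proof}

\begin{lemma}
\label{lem:red}
With reference to Notation \ref{not}, let $2\le i\le D-2$ and
$Y\in\Es_iT\Es_2$. Then $YU=0$ if and only if $Y\in\Span\{F_i,J_i\}$.
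\end{lemma}

\begin{proof}
Put $C=\Es_iA_{i-1}\Es_1$ and $K=\Es_iJ\Es_1$. Both $F_i=CL$ and $J_i$ vanish on
$U$. Conversely, suppose $YU=0$. Counting common neighbours gives
$LR\Es_1=b_2\Es_1+(c_2-1)\Es_1J\Es_1$, so
$$F_iR=b_2C+(c_2-1)c_iK,\qquad J_iR=b_1K.$$
By \eqref{eq:span} these two matrices span $\Es_iT\Es_1$, which contains $YR$.
Hence $(Y-\beta F_i-\gamma J_i)R=0$ for some scalars $\beta,\gamma$. The matrix
in parentheses vanishes on $R\Es_1V+U=\Es_2V$, so it is zero.
\end{proof}

\begin{definition}
By Lemma \ref{lem:U}, the real symmetric matrix $N_2$ leaves $U$ invariant. Let
$\Phi$ be the set of its eigenvalues on $U$. (On $U$ we have
$\Es_2A_2\Es_2=-I-N_2$, so the local eigenvalues of \cite{MM} that belong to $U$
are the numbers $-1-\vp$ with $\vp\in\Phi$.)
\end{definition}

\begin{lemma}
\label{lem:delta}
With reference to Notation \ref{not}, $\Delta_2>0$ if and only if $|\Phi|\ge2$.
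\end{lemma}

\begin{proof}
Take $i=2$ and fix $y\in\G_2(x)$. Summing over the $p=p^2_{22}$ vertices
$z\in\G_2(x)\cap\G_2(y)$, double counting gives
$$\sum f=c_2(k-2),\qquad \sum f(f-1)=c_2(c_2-1)(c_2-2).$$
Hence $\sum f^2=c_2\big(c_2(k-2)-b_2(c_2-1)\big)$. Counting paths of length $2$
from $y$ to these vertices $z$ gives $c_2p=c_2(k-2)+b_2(c_3-1)$. Therefore
$$p\sum f^2-\Big(\sum f\Big)^2=c_2b_2\Delta_2 .$$
So $\Delta_2\ge0$, with equality if and only if $f$ is constant. The constant is
then $c_2(k-2)/p$, which is nonzero and does not depend on $y$.

On the other hand, by Lemma \ref{lem:red}, $|\Phi|\le1$ if and only if
$N_2=tP_2+\beta F_2+\gamma J_2$ for some scalars $t,\beta,\gamma$. By Lemma
\ref{lem:table} this equation says that $\gamma=1$, $t=-1-\beta c_2$ and
$\beta f=-1$ for all $y,z$. It is solvable exactly when $f$ is a nonzero
constant.
\end{proof}

\section{The combinatorial property in matrix form}

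We now express the equation in (i) as a relation on $U$. Call
$(\alpha,\beta)\in\CC^2$ an {\em $i$-solution at $x$} if $\alpha+\beta f=g$ for
all $y\in\G_2(x)$ and $z\in\G_i(x)\cap\G_i(y)$. Note that $(0,1)$ is always a
$2$-solution.

\begin{lemma}
\label{lem:matrix}
With reference to Notation \ref{not}, the following hold for $2\le i\le D-2$.
\begin{itemize}
\item[\rm(a)] An $i$-solution at $x$ exists if and only if there are scalars
$r,s$ such that
\begin{equation}
\label{eq:rel}
RN_{i-1}u=rP_iu+sN_iu\qquad(u\in U).
\end{equation}
\item[\rm(b)] If an $i$-solution at $x$ exists, then every $i$-solution at
another vertex $x'$ is also an $i$-solution at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:table}, the matrix
$$Z(\alpha,\beta)=RN_{i-1}+\beta F_i+(\alpha-c_i)J_i-\alpha N_i
  +(c_i-\alpha-\beta c_2)P_i$$
has $(z,y)$-entry $\alpha+\beta f-g$ for $y\in\G_2(x)$,
$z\in\G_i(x)\cap\G_i(y)$, and is zero elsewhere.

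(a) If $Z(\alpha,\beta)=0$, restricting to $U$ gives \eqref{eq:rel}. Conversely,
\eqref{eq:rel} and Lemma \ref{lem:red} give
$RN_{i-1}\in\Span\{P_i,N_i,F_i,J_i\}$. The middle row of the table then yields
an $i$-solution.

(b) Let $(\alpha,\beta)$ be an $i$-solution at $x'$ and $(\alpha_0,\beta_0)$ one
at $x$. Form $Z=Z(\alpha,\beta)$ at $x$. The same expression formed at $x'$ is
zero, so $ZR=ZR\Es_1=0$ by Lemma \ref{lem:hom}. Thus the columns of
$\overline Z{}^t$ lie in $U$, and they are annihilated by
$Y=(\alpha-\alpha_0)J_i+(\beta-\beta_0)F_i$. Since $Z=Z-Z(\alpha_0,\beta_0)$, the
matrices $Y$ and $Z$ agree wherever $Z$ is nonzero. Hence
$0={\rm tr}\,(Y\overline Z{}^t)=\sum_{z,y}|Z_{zy}|^2$, and $Z=0$.
\end{proof}

\section{Thin modules with endpoint 2}
\label{sec:thin}

This section contains the monotonicity lemma on which both implications rest.

\begin{notation}
\label{not2}
With reference to Notation \ref{not}, an {\em eigenvector} will mean a unit
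vector $u\in U$ with $N_2u=\vp u$ for some $\vp\in\Phi$. Put $u_i^+=P_iu$ and
$u_i^-=N_iu$. Both vanish for $i<2$ by Lemma \ref{lem:U}, and $u_i^-=0$ for
$i>D-2$. For $2\le m\le D-2$, we say that $u$ is {\em thin up to $m$} if
$u_i^+,u_i^-$ are linearly dependent for each $i\le m$. Every eigenvector is
thin up to $2$. Finally, the matrices $S_i=A_i+A_{i-2}+A_{i-4}+\cdots$
$(0\le i\le D)$ form a basis of $M$.
\end{notation}

The vector $\Es_hA_ju$ is zero unless $j\in\{h-2,h,h+2\}$, and its sum over these
three values of $j$ is $\Es_hJu=0$. Therefore
\begin{equation}
\label{eq:S}
S_iu=u_{i+2}^+-u_i^-\qquad(0\le i\le D).
\end{equation}
For $B=\sum_ht_hA_h\in M$ we have
$\Es_2B\Es_2=t_2J_2+(t_0-t_2)P_2+(t_4-t_2)N_2$, and so
\begin{equation}
\label{eq:B}
\la Bu,u\ra=(t_0-t_2)+(t_4-t_2)\vp .
\end{equation}

\begin{lemma}
\label{lem:inner}
With reference to Notation \ref{not2}, for $2\le i\le D-2$ there are real
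numbers $\kappa_i>0$, $\lambda_i>0$ and $\mu_i$, independent of $u$ and $\vp$,
such that
\begin{align}
\la u_i^-,u_i^+\ra&=\kappa_i\vp, \label{eq:ip1}\\
\|u_i^+\|^2+\|u_{i-2}^-\|^2&=\lambda_i+\mu_i\vp. \label{eq:ip2}
\end{align}
\end{lemma}

\begin{proof}
For $y,y'\in\G_2(x)$, the $(y,y')$-entry of $P_i^tN_i$ counts the vertices of
$\G_{i-2}(y)\cap\G_{i+2}(y')$ that lie in $\G_i(x)$. By the triangle inequality
all of them do, and there are none unless $\partial(y,y')=4$. Hence
$P_i^tN_i=\kappa_iN_2$ with $\kappa_i=p^4_{i-2,i+2}>0$. This gives
\eqref{eq:ip1}.

By \eqref{eq:S}, the left side of \eqref{eq:ip2} equals $\|S_{i-2}u\|^2$. Apply
\eqref{eq:B} to $B=S_{i-2}^2$. For $y\in\G_2(x)$, the coefficient
$\lambda_i=t_0-t_2=B_{xx}-B_{xy}$ counts the vertices $z$ such that
$\{i-2,i-4,\ldots\}$ contains $\partial(x,z)$ but not $\partial(y,z)$. So
$\lambda_i=p^2_{i-2,i}>0$.
\end{proof}

\begin{lemma}
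\label{lem:mono}
With reference to Notation \ref{not2}, let $u$ be thin up to $m$.
\begin{itemize}
\item[\rm(a)] We have $u_i^+\ne0$ for $2\le i\le\min\{m+1,D-2\}$. In particular,
for $2\le i\le m$ there is a unique scalar $\vp_i$ with $u_i^-=\vp_iu_i^+$.
\item[\rm(b)] Let $u'$ be an eigenvector that is also thin up to $m$, with
scalars $\vp',\vp_i'$, and let $2\le i\le m$. If $\vp=\vp'$ then
$\vp_i=\vp_i'$, and if $\vp<\vp'$ then $\vp_i<\vp_i'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\vp\ne0$, this follows from \eqref{eq:ip1}. If $\vp=0$, use induction on
$i$. By \eqref{eq:ip2} it is enough to show that $u_{i-2}^-=0$, which is known
for $i=2,3$. For $i\ge4$ the vectors $u_{i-2}^+,u_{i-2}^-$ are dependent, they
are orthogonal by \eqref{eq:ip1}, and the first is nonzero by induction. So the
second is zero.

(b) By \eqref{eq:ip1} we have $\vp_i\|u_i^+\|^2=\kappa_i\vp$. Thus $\vp_i$ is
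real, and it is positive, zero or negative according as $\vp$ is. This proves
(b) unless $\vp\vp'>0$, which we now assume. We have
$\|u_i^+\|^2=\kappa_i\vp/\vp_i$ and $\|u_i^-\|^2=\kappa_i\vp\vp_i$. Dividing
\eqref{eq:ip2} by $\vp$ therefore gives
$$\frac{\kappa_i}{\vp_i}=\frac{\lambda_i}{\vp}+\mu_i-\kappa_{i-2}\vp_{i-2}
  \qquad(2\le i\le m),$$
where the last term is absent for $i=2,3$. So $\vp$ determines every $\vp_i$. If
$\vp<\vp'$, then $1/\vp>1/\vp'$, and for $i\ge4$ we have
$\vp_{i-2}<\vp'_{i-2}$ by induction. Hence $1/\vp_i>1/\vp_i'$. As $\vp_i$ and
$\vp_i'$ have the same sign, $\vp_i<\vp_i'$.
\end{proof}

\begin{lemma}
\label{lem:module}
With reference to Notation \ref{not2}, let $W$ be an irreducible $T$-module with
endpoint $2$. Then $\Es_2W$ contains an eigenvector $u$, and $W$ is thin if and
only if $u$ is thin up to $D-2$. Two thin modules of this kind are isomorphic if
and only if they have the same eigenvalue $\vp$.
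\end{lemma}

\begin{proof}
The space $\Es_2W\subseteq U$ is nonzero and $N_2$-invariant, so $u$ exists. If
$W$ is thin, then $u_i^+,u_i^-\in\Es_iW$ are dependent. Conversely, let $u$ be
thin up to $D-2$, and put $\vp_i=0$ for $i<2$ and for $i>D-2$. Define $B_i\in M$
by $B_0=B_1=0$ and $B_{i+2}=S_i+\vp_iB_i$ $(0\le i\le D)$. By \eqref{eq:S},
$$S_iu=u_{i+2}^+-\vp_iu_i^+,\qquad u_i^+=B_iu .$$
Hence $Mu=\Span\{u_2^+,\ldots,u_D^+\}$. The left side is invariant under $A$ and
the right side under each $\Es_j$. So this space is $W$, and $W$ is thin.

Isomorphic thin modules have the same eigenvalue, since $N_2\in T$. Conversely,
let $W=Mu$ and $W'=Mu'$ be thin with the same eigenvalue. Applying \eqref{eq:B}
to $\overline BB$ gives $\|Bu\|=\|Bu'\|$ for all $B\in M$. So $Bu\mapsto Bu'$ is a
well-defined linear bijection $W\to W'$ that commutes with $A$. By Lemma
\ref{lem:mono}(b), the matrices $B_i$ are the same for $u$ and $u'$. The map
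therefore sends $u_i^+$ to $(u')_i^+$, and so it commutes with each $\Es_j$.
\end{proof}

\begin{corollary}
\label{cor:count}
With reference to Notation \ref{not2}, suppose that all irreducible $T$-modules
with endpoint $2$ are thin. Then they form exactly $|\Phi|$ isomorphism classes,
and $U$ is spanned by eigenvectors that are thin up to $D-2$.
\end{corollary}

\begin{proof}
Combine Lemmas \ref{lem:U} and \ref{lem:module}.
\end{proof}

\section{The algebraic condition implies the combinatorial property}

In this section and the next, (i) and (ii) are the conditions in the
introduction. Let $3\le i\le D-2$ and let $u$ be thin up to $i-1$. By Lemma
\ref{lem:table} we have
$RN_{i-1}u=\vp_{i-1}Ru_{i-1}^+=c_{i-2}\vp_{i-1}u_i^+$. So for this $u$, the
equation in \eqref{eq:rel} reads
\begin{equation}
\label{eq:key}
(c_{i-2}\vp_{i-1}-r)\,u_i^+=s\,u_i^- .
\end{equation}

\begin{theorem}
\label{thm:A}
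With reference to Notation \ref{not}, condition {\rm(ii)} implies condition
{\rm(i)}.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:count} we have $\Phi=\{\vp,\vp'\}$ with $\vp\ne\vp'$, so
$\Delta_2>0$ by Lemma \ref{lem:delta}. The case $i=2$ is trivial, so let
$3\le i\le D-2$. Since $\vp_i\ne\vp_i'$ by Lemma \ref{lem:mono}(b), there are
scalars $r,s$ with
$$c_{i-2}\vp_{i-1}=r+s\vp_i,\qquad c_{i-2}\vp'_{i-1}=r+s\vp'_i .$$
Then \eqref{eq:key} holds for all eigenvectors that are thin up to $D-2$. These
span $U$, so \eqref{eq:rel} holds. By Lemma \ref{lem:matrix}(a) there is an
$i$-solution at every vertex, and by Lemma \ref{lem:matrix}(b) one pair serves
for all vertices.
\end{proof}

\section{The combinatorial property implies the algebraic condition}

\begin{theorem}
\label{thm:B}
With reference to Notation \ref{not}, assume condition {\rm(i)}. Then the
irreducible $T$-modules with endpoint $2$ are thin and form at least two
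isomorphism classes. If $D\ge5$, they form exactly two.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:delta} we have $|\Phi|\ge2$. We show by induction on $i$ that
every eigenvector is thin up to $i$, for $2\le i\le D-2$. This is known for
$i=2$. For $i\ge3$, Lemma \ref{lem:matrix}(a) and the induction hypothesis give
scalars $r,s$ such that \eqref{eq:key} holds for every eigenvector. Take two
eigenvectors with different eigenvalues. By Lemma \ref{lem:mono}, the left side
of \eqref{eq:key} is nonzero for at least one of them. Hence $s\ne0$, and
\eqref{eq:key} shows that every eigenvector is thin up to $i$. By Lemma
\ref{lem:module} and Corollary \ref{cor:count}, the modules are thin and form
$|\Phi|$ classes.

Now let $D\ge5$, so that we may take $i=3$. Here $c_1\vp_2=\vp$. Also
$\|u_3^+\|^2=\la A^2u,u\ra=b_2-c_2\vp$, by \eqref{eq:S}, \eqref{eq:B} and
$A^2=kI+c_2A_2$. Taking the inner product of \eqref{eq:key} with $u_3^+$ gives
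$$(\vp-r)(b_2-c_2\vp)=s\kappa_3\vp\qquad(\vp\in\Phi).$$
This is a quadratic equation with leading coefficient $-c_2\ne0$, so
$|\Phi|\le2$.
\end{proof}

We have proved the main theorem.

\begin{theorem}
\label{thm:main}
Let $\G$ be a bipartite distance-regular graph with valency $k\ge3$ and diameter
$D\ge4$. Then {\rm(ii)} implies {\rm(i)}. If $D\ge5$, then {\rm(i)} and
{\rm(ii)} are equivalent.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:A}, and Theorem \ref{thm:B} at each vertex.
\end{proof}

\section{The $D=4$ case}
\label{sec:four}

Let $D=4$. Every eigenvector is thin up to $D-2=2$, so the irreducible modules
with endpoint $2$ are always thin, and they form $|\Phi|$ classes. Condition (i)
reduces to $\Delta_2>0$, which says only that $|\Phi|\ge2$.

\begin{theorem}
\label{thm:counter}
There is a bipartite distance-regular graph with $D=4$ and $k=6$ that satisfies
{\rm(i)} but not {\rm(ii)}.
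\end{theorem}

\begin{proof}
We use the incidence graph of the partial geometry of van Lint and Schrijver
\cite{vLS}; see also \cite[Section 11.5]{BCN}. Let $e_1,\ldots,e_6$ be the images
of the standard basis vectors in $\mathbb F_3^6/\la(1,\ldots,1)\ra$. The
coordinate sum is well defined on this quotient. Let $X$ consist of the $81+81$
elements with sum $0$ or $1$, and join each $v$ of sum $0$ to
$v+e_1,\ldots,v+e_6$. Translations by elements of sum $0$, together with
$v\mapsto e_1-v$, generate a vertex-transitive group of automorphisms. For $x=0$,
with $a,b,c$ denoting distinct indices,
$$\G_1(x)=\{e_a\},\quad \G_2(x)=\{e_a-e_b\},\quad
  \G_3(x)=\{-e_a-e_b\}\cup\{e_a+e_b-e_c\}.$$
These sets have sizes $6$, $30$ and $15+60$. They include all elements of sum
$1$, so the other $50$ nonzero vertices form $\G_4(x)$. The only neighbour of
$e_a-e_b$ in $\G_1(x)$ is $e_a$. The neighbours in $\G_2(x)$ of $-e_a-e_b$ are
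$\pm(e_a-e_b)$, and those of $e_a+e_b-e_c$ are $e_a-e_c$ and $e_b-e_c$. So the
graph is distance-regular with $c_2=1$, $c_3=2$ and $c_4=6$. Thus $\Delta_2=4$,
and (i) holds.

Write $(a,b)$ for $e_a-e_b$. Then $U$ is the $24$-dimensional space of functions
$u(a,b)$ with $\sum_{b\ne a}u(a,b)=0$ for every $a$. The vertices of $\G_2(x)$ at
distance $2$ from $(a,b)$ are $(a,c)$ and $(c,b)$ for $c\ne a,b$, together with
$(b,a)$. Since $N_2=-I-\Es_2A_2\Es_2$ on $U$, we obtain
$$(N_2u)(a,b)=u(a,b)-u(b,a)-\sum_{c\ne b}u(c,b)\qquad(u\in U).$$
The symmetric functions in $U$ have eigenvalue $0$ and form a space of dimension
$9$. The antisymmetric ones have eigenvalue $2$ and form a space of dimension
$10$. The functions $u(a,b)=t_a+5t_b$ with $\sum_at_a=0$ form a $5$-dimensional
subspace of $U$. For them the sum above is $24t_b$, so their eigenvalue is $-4$.
Hence $\Phi=\{0,2,-4\}$, and there are three isomorphism classes of irreducible
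$T$-modules with endpoint $2$.
\end{proof}

The characterization can be repaired as follows.

\begin{theorem}
Let $\G$ be a bipartite distance-regular graph with $D=4$ and $k\ge3$. Then
{\rm(ii)} holds if and only if $\Delta_2>0$ and for every vertex $x$ there are
scalars $\rho,\sigma,\tau$ such that, for all distinct $y,z\in\G_2(x)$,
$$|\G_2(x)\cap\G_4(y)\cap\G_4(z)|=
\begin{cases}
\rho & \text{if }\partial(y,z)=4,\\
\sigma+\tau\,|\G(x)\cap\G(y)\cap\G(z)| & \text{if }\partial(y,z)=2.
\end{cases}$$
\end{theorem}

\begin{proof}
The left side is the $(z,y)$-entry of $N_2^2$, and $(N_2^2)_{yy}=p^2_{24}$ for all
$y\in\G_2(x)$. So by Lemma \ref{lem:table}, the displayed condition says that
$N_2^2\in\Span\{P_2,N_2,F_2,J_2\}$. By Lemma \ref{lem:red}, this holds if and
only if $N_2$ satisfies a monic quadratic equation on $U$, that is,
$|\Phi|\le2$. Now apply Lemma \ref{lem:delta} and the remarks at the start of
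this section.
\end{proof}

\end{document}
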